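# Painlevé systems of types $D_{2n+1}^{(1)}$, $B_{2n}^{(1)}$ and $D_{2n}^{(2)}$: characterization by holomorphy under the optimal growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasano characterized his four-dimensional Painlevé systems, among polynomial Hamiltonian systems of degree six, by their holomorphy in a few canonical coordinate systems. We prove that holomorphy characterizes them among all systems, Hamiltonian or not, whose right-hand sides are entire functions of growth $\exp(o(r^2))$. This holds in every dimension $2n$ and for all values of the parameters. We then show that the statement is false for growth $\exp(O(r^2))$.

## 1. Introduction

Each second-order Painlevé system is the only algebraic Hamiltonian system that is holomorphic on its space of initial conditions (see [ST, MMT, M], and [IO] for $P_I$). Sasano used holomorphy to find higher order systems with affine Weyl group symmetry (see [S1, S2, SY]). This leads to the following problem.

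**Problem 1.1.** Determine the differential systems that are holomorphic in all of Sasano's coordinate systems.

The coupled Painlevé V system of type $D_{2n+1}^{(1)}$ is
$$\frac{dq_i}{dt}=\frac{\partial H}{\partial p_i},\qquad \frac{dp_i}{dt}=-\frac{\partial H}{\partial q_i}\qquad(1\le i\le n),$$
where
$$\begin{aligned}tH={}&\sum_{i=1}^n\{q_i(q_i-1)p_i(p_i+t)-(\gamma_i+\gamma_i')q_ip_i+\gamma_ip_i+\alpha_{2i-1}tq_i\}\\&+2\sum_{i<k}p_iq_k\{(q_k-1)p_k+\alpha_{2k-1}\}.\end{aligned}\tag{1.1}$$
Here $\gamma_i=\alpha_{2n+1}+\sum_{k=i}^{n-1}\alpha_{2k}$ and $\gamma'_i=\alpha_{2n}+\sum_{k=i}^{n-1}(\alpha_{2k}+2\alpha_{2k+1})$. The complex parameters satisfy
$$\alpha_0+\alpha_1+2(\alpha_2+\dots+\alpha_{2n-1})+\alpha_{2n}+\alpha_{2n+1}=1.\tag{1.2}$$

For $n=2$, the paper [S1] answers Problem 1.1 for this system and for those of types $B_4^{(1)}$ and $D_4^{(2)}$. It assumes that the unknown system has a Hamiltonian in $\mathbb C(t)[q,p]$ of degree six. Related characterizations, such as [S3, S4], also prescribe the degree. We know of no earlier uniqueness proof for these systems with $n\ge2$ that does not bound the degree.

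In this paper we remove the assumptions on the degree, the dimension and the Hamiltonian form, and we replace polynomiality by the optimal growth condition. We claim no novelty for the Hamiltonians themselves.

The proof compares the phase space near infinity with that of an autonomous integrable system. Such comparisons have been used to study algebraic functions on moduli spaces of connections (see [BIKS]). Our transfer matrices and separated variables follow Sklyanin [Sk1, Sk2]. Our counterexample is modelled on the Hill determinant of the periodic Toda chain (see [PG]).

We state the results in Sections 2 and 3. In Section 4 we check that the systems satisfy the holomorphy conditions. After constructing separated variables in Section 5, we prove uniqueness in Section 6 and optimality in Section 7.

## 2. Main results for the case of $D_{2n+1}^{(1)}$

Sasano's canonical coordinate systems, which we call *charts*, are as follows. Variables that are not displayed are unchanged.
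$$\begin{aligned}
r_0&:(q_1,p_1)\to\big(1/q_1,\,-((p_1+t)q_1+\alpha_0)q_1\big),\\
r_{2i-1}&:(q_i,p_i)\to\big(1/q_i,\,-(p_iq_i+\alpha_{2i-1})q_i\big)\qquad(1\le i\le n),\\
r_{2i}&:(q_i,p_i,p_{i+1})\to\big(-((q_i-q_{i+1})p_i-\alpha_{2i})p_i,\,1/p_i,\,p_{i+1}+p_i\big)\qquad(1\le i<n),\\
r_{2n}&:(q_n,p_n)\to\big(-((q_n-1)p_n-\alpha_{2n})p_n,\,1/p_n\big),\\
r_{2n+1}&:(q_n,p_n)\to\big(-(q_np_n-\alpha_{2n+1})p_n,\,1/p_n\big).
\end{aligned}$$

Let $\mathcal T\subset\mathbb C\setminus\{0\}$ be a domain. Consider any first-order system for $(q,p)$ whose right-hand sides are holomorphic on $\mathbb C^{2n}\times\mathcal T$. Let $M_t(r)$ be their maximum modulus on $|(q,p)|\le r$. We impose two conditions.

**(G)** For each $t$, we have $\log^+M_t(r)=o(r^2)$ as $r\to\infty$.

**(H)** In each chart, the right-hand sides of the transformed system extend holomorphically to $\mathbb C^{2n}\times\mathcal T$.

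**Theorem 2.1.** *For every $n\ge1$ and all parameters satisfying (1.2), the system with Hamiltonian (1.1) is the unique system satisfying (G) and (H).*

Polynomial systems of every degree satisfy (G), so the case $n=2$ contains the characterization in [S1].

**Theorem 2.2.** *For every $n$ and all such parameters, there is an entire function $F(q,p,t)$, not a function of $t$ alone, such that the system with Hamiltonian $H+F$ satisfies (H) and $\log^+M_t(r)=O(r^2)$.*

**Proposition 2.3.** *If any one chart is omitted from (H), uniqueness fails, even among polynomial Hamiltonian systems.*

Theorem 2.1 also gives a converse to the symmetry theorem of [S1]. Let $\{p_i,q_i\}=1$, and let $f_0,\dots,f_{2n+1}$ denote
$$p_1+t,\quad p_1,\quad q_1-q_2,\quad p_2,\quad\dots,\quad p_n,\quad q_n-1,\quad q_n.$$
The Bäcklund transformation $s_i$ sends each coordinate $\varphi$ to $\varphi+\alpha_i\{f_i,\varphi\}/f_i$.

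**Corollary 2.4.** *Suppose that no $\alpha_i$ is zero. If a system satisfies (G), and each $s_i$ transforms it into a system holomorphic on $\mathbb C^{2n}\times\mathcal T$, then it is the system with Hamiltonian (1.1).*

## 3. Main results for the cases of $B_{2n}^{(1)}$ and $D_{2n}^{(2)}$

Put
$$K_0=\sum_{i=1}^n\Big\{q_i^2p_i^2+\Big(1-2\sum_{k=2i}^{2n}\alpha_k\Big)q_ip_i+tp_i\Big\}+2\sum_{i<k}p_iq_k(q_kp_k+\alpha_{2k-1}).$$

For type $B_{2n}^{(1)}$, the Hamiltonian and the relation among the parameters are
$$tH=K_0-\sum_iq_i(q_ip_i+\alpha_{2i-1}),\qquad \alpha_0+\alpha_1+2(\alpha_2+\dots+\alpha_{2n})=1.$$
The charts are $r_0$ with $p_1+t$ replaced by $p_1-1$, the charts $r_1,\dots,r_{2n-1}$ above, and
$$r_{2n}:p_n\to p_n-2\alpha_{2n}/q_n+t/q_n^2 .$$

For type $D_{2n}^{(2)}$, they are
$$tH=K_0-q_1,\qquad 2(\alpha_1+\dots+\alpha_{2n})=1.$$
The charts are $r_2,\dots,r_{2n}$ of type $B_{2n}^{(1)}$, together with
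$$r_1:q_1\to q_1+2\alpha_1/p_1-1/p_1^2.$$

For $n=2$ these are the systems and charts of [S1]. In the last case, $(\alpha_1,\dots,\alpha_4)$ is written there as $(\beta_4,\beta_1,\beta_2,\beta_3)$.

**Theorem 3.1.** *Theorems 2.1 and 2.2 and Proposition 2.3 also hold for these two series.*

We prove the three cases together.

## 4. Proof of the holomorphy conditions

Put $m=2n$, $g_{2i-1}=p_i$ and $g_{2i}=q_i-q_{i+1}$, where $q_{n+1}=0$. Then $\{g_j,g_{j+1}\}=1$, and non-neighbouring $g_j$ commute.

We attach polynomials $P_j(g),Q_j(g)$ to each $j$. For $1<j<m$, let $P_j=g$ and $Q_j=\alpha_j$. At the ends we write $(P_1,Q_1)=(P,Q)$ and $(P_m,Q_m)=(\tilde P,\tilde Q)$, given by the following table.

| type | $P$ | $Q$ | $\tilde P$ | $\tilde Q$ |
|---|---|---|---|---|
| $D_{2n+1}^{(1)}$ | $g(g+t)$ | $\alpha_0g+\alpha_1(g+t)$ | $g(g-1)$ | $\alpha_mg+\alpha_{m+1}(g-1)$ |
| $B_{2n}^{(1)}$ | $g(g-1)$ | $\alpha_0g+\alpha_1(g-1)$ | $g^2$ | $2\alpha_mg-t$ |
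| $D_{2n}^{(2)}$ | $g^2$ | $2\alpha_1g-1$ | $g^2$ | $2\alpha_mg-t$ |

In every case the relation among the parameters reads
$$\delta:=Q'+\tilde Q'+2(\alpha_2+\dots+\alpha_{m-1})=1.$$

Let $\mathcal C_j$ be the ring of polynomials commuting with $g_j$. It is generated by the $g_k$ with $k\ne j\pm1$ and, if $1<j<m$, by $g_{j-1}+g_{j+1}$. Put $u=q_i$ if $j=2i-1$, and $u=-p_i$ if $j=2i$. Then $\mathbb C[q,p]=\mathcal C_j[u]$ and $\partial_u=\{g_j,\cdot\}$. With $P_j,Q_j$ evaluated at $g_j$, define
$$\mathcal A_j=\mathcal C_j[\,P_ju,\ P_ju^2+Q_ju\,].$$
This ring does not change if an element of $\mathcal C_j$ is added to $u$.

The charts correspond to the zeros of the $P_j$. Up to signs, a chart at position $j$ consists of $m-2$ linear forms which generate $\mathcal C_j$ together with $g_j$, and two more coordinates:

- At a simple zero they are $X=1/u$ and $Y=-u(uf+\alpha)$. Here $f$ is the corresponding linear factor of $P_j$, and $\alpha$ is the residue of $Q_j/P_j$.
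- At a double zero they are $g_j$ and $u'=u+Q_j/P_j$.

**Lemma 4.1.** *Fix $t\neq0$.*

(a) *Every element of $\mathcal A_j$ is a polynomial in each chart at position $j$.*

(b) *If a discrete valuation ring of an extension of $\mathbb C(q,p)$ contains $\mathcal A_j$, then it contains either all the $g_k$ or all the coordinates of a chart at position $j$.*

*Proof.* At a simple zero, write $P_j=f\bar f$ and $Q_j=\alpha\bar f+\bar\alpha f$, with $\bar f=1$ and $\bar\alpha=0$ if $1<j<m$. Then
$$f=-X(XY+\alpha),\qquad fu=-(XY+\alpha),\qquad P_ju^2+Q_ju=-\bar fY+\bar\alpha fu .$$
At a double zero, $P_ju=P_ju'-Q_j$ and $P_ju^2+Q_ju=(P_ju)u'$. This proves (a).

For (b), we may suppose that $u$ has a pole. Then $P_j$ and $P_ju+Q_j$ lie in the maximal ideal. If $P_j$ has simple zeros, one factor $f$ lies in that ideal and $\bar f$ is a unit. Hence $fu$, $X$ and $Y$ are regular. If $P_j=g_j^2$, then $Q_j$ is a unit. Hence $P_ju$ is a unit and $u'$ is regular. ∎

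Define $U_n=\tilde Q$ and $U_i(q)=U_{i+1}(q)+\alpha_{2i}\tilde P'(q)+2\alpha_{2i+1}q$. Put $\mathcal E=\sum q_ip_i$ and
$$\begin{aligned}K={}&\sum_i\{\tilde P(q_i)P(p_i)-U_i(q_i)p_i\}+Q(0)q_1+P'(0)\sum_{i\ge2}\alpha_{2i-1}q_i\\&+2\sum_{i<k}p_i\{\tilde P(q_k)p_k+\alpha_{2k-1}q_k\}.\end{aligned}$$
Then $tH=K$ for type $D_{2n+1}^{(1)}$, and $tH=K+\mathcal E$ for the other two types. We claim that, for any value of $\delta$,
$$K\in\mathcal A_j\quad(j\ge2),\qquad K+\delta\mathcal E\in\mathcal A_1,\qquad \mathcal E\in\mathcal A_j\quad(1<j<m).\tag{4.1}$$

A polynomial $G$ lies in $\mathcal A_j$ if $\frac12\partial_u^2G=P_jW$ with $W\in\mathcal C_j$ and $\partial_uG\equiv Q_jW \pmod{P_j}$. Since $\partial_u\mathcal E=\pm g_j$, this gives the last assertion. For the others there are four cases.

- If $j=2i-1>1$, then $q_i$ enters $K$ only through $q_ip_i$ and $q_i^2p_i+\alpha_jq_i$.
- If $j=2i<m$, then
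$$\partial_uK=\Big(P'(0)+2\sum_{l\le i}p_l\Big)\big(\tilde P(q_{i+1})-\tilde P(q_i)\big)+U_i(q_i)-U_{i+1}(q_{i+1})-2\alpha_{2i+1}q_{i+1}.$$
Thus $W\equiv\tilde P'(q_i)$ and $\partial_uK\equiv\alpha_j\tilde P'(q_i)$ modulo $g_j$.
- If $j=m$, then $W=1$ and $\partial_uK\equiv\tilde Q(q_n)$.
- If $j=1$, then $W=1$ and $\partial_uK\equiv Q(0)-U_1'p_1=Q(p_1)-\delta p_1$.

Now let $\delta=1$. By (4.1) and Lemma 4.1(a), the system is polynomial in every chart, except possibly at the end where $t$ occurs in the table. At that end, write $t\partial_t+\{tH,\cdot\}$ as
$$(t\partial_t-\{\mathcal E,\cdot\})+\{K+\mathcal E,\cdot\}\quad(j=1),\qquad (t\partial_t+\{\mathcal E,\cdot\})+\{K,\cdot\}\quad(j=m).$$
The first summand generates a scaling under which the chart coordinates are homogeneous. The second is polynomial in the chart by (4.1). This proves (H).

*Proof of Proposition 2.3.* If $r_i$ is omitted, change $\alpha_i$ so that $\delta=0$. This does not affect the other charts. By (4.1), the resulting nonconstant function $K$ is polynomial in all of them, so it can be added to $H$. ∎

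*Proof of Corollary 2.4 from Theorem 2.1.* The transformation $s_i$ replaces $(u,f)$ by
$$(u+\alpha/f,\ f)=\big(Y/(XY+\alpha),\ -X(XY+\alpha)\big).$$
For $\alpha\ne0$ these are local coordinates along $X=0$. Hence (H) holds. ∎

## 5. Transfer matrices and separated variables

Fix $t\ne0$. Translate $g_1$ and $g_m$ so that $P=g^2-a^2$ and $\tilde P=g^2-b^2$, and rewrite $Q,\tilde Q$ in the new variables. Neither $(a,Q(0))$ nor $(b,\tilde Q(0))$ equals $(0,0)$.

Let $x$ be a new variable, and put $x_j=x+Q'/2+\alpha_2+\dots+\alpha_j$ for $1\le j<m$. Define
$$J(g)=\begin{pmatrix}g&1\\1&0\end{pmatrix},\qquad \Delta_j=\begin{pmatrix}1&0\\0&x_j\end{pmatrix},\qquad T(x)=J(g_1)\Delta_1J(g_2)\cdots\Delta_{m-1}J(g_m).$$
Then $\det T=\Pi(x):=x_1\cdots x_{m-1}$. Write $(A,B)$ for the first row of $T$.

The entries of such products are continuants. A continuant in $k$ letters has weight at most $k$, where $g_j$ has weight 1 and $x$ has weight 2. For even $k$ it is monic in $x$ of degree $k/2$. For odd $k$ its coefficient of $x^{(k-1)/2}$ is the sum of the first, third, … letters. The entries $A,B,T_{21},T_{22}$ involve $m$, $m-1$, $m-1$ and $m-2$ letters respectively.

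The map $g\mapsto(A,B)$ is birational. Indeed, $g_m$ is the value of $A/B$ at $x_{m-1}=0$, and one continues with the pair $(B,(A-g_mB)/x_{m-1})$. This inverse is also rational in the constants $x_j-x$, and is generically defined when they all vanish.

Put $\kappa=-Q(0)/(2x)$ and
$$R(x)=\begin{pmatrix}1&\kappa\\-\kappa&-a^2\end{pmatrix},\qquad S(x)=T(-x)^{\top}R(x)T(x).$$
Then $R(-x)=R(x)^\top$ and $S(-x)=S(x)^\top$.

For $1<j<m$, put $u=g_{j+1}$ and $\zeta=g_{j-1}+g_{j+1}$. We have
$$J(g_{j-1})\Delta_{j-1}J(g_j)\Delta_jJ(g_{j+1})=\begin{pmatrix}\zeta(g_ju+x_j)-(g_ju^2+\alpha_ju)&g_j(\zeta-u)+x_{j-1}\\ g_ju+x_j&g_j\end{pmatrix}.\tag{5.1}$$
With $u=g_2$ and $\bar x_1=-x+Q'/2$, the seven central factors of $S$ have the product
$$\begin{pmatrix}Pu^2+Qu+x_1\bar x_1&Pu+\bar x_1(g_1+\kappa)\\ Pu+x_1(g_1-\kappa)&P\end{pmatrix}.\tag{5.2}$$
Hence $T$ has entries in $\mathcal A_j$ for $1<j<m$, and $S$ has entries in $\mathcal A_j$ for $j<m$.

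Since $\delta=1$, the matrix
$$\tilde T(x)=T(x-\tfrac12)^\top$$
is the matrix $T$ for the reversed sequence $g_m,\dots,g_1$, with data $(P_j,-Q_j)$. Reversal preserves the rings $\mathcal A_j$, as one sees by replacing $u$ with $-u$. We mark the objects of the reversed sequence by a tilde. Thus $\tilde R$ is formed with $b$ and $\tilde\kappa=\tilde Q(0)/(2x)$, and
$$\tilde S(x)=\tilde T(-x)^\top\tilde R(x)\tilde T(x)$$
has entries in $\mathcal A_j$ for $j>1$.

Put
$$\Lambda(x)=-\det S(x)=(a^2-\kappa^2)\Pi(x)\Pi(-x)\not\equiv0 .$$
The entry $S_{11}$ is a polynomial of the form $\prod_{i=1}^n(\sigma_i^2-x^2)$. The function $xS_{12}$ is a polynomial of degree at most $2n$. Its constant term is $-Q(0)\Pi(0)/2$, and its coefficient of $x^{2n}$ is $(-1)^n(g_1+g_3+\dots+g_{m-1})$.

Writing $Y_i^\pm=S_{12}(\pm\sigma_i)$, we are led to the smooth variety
$$Z=\{(\sigma,Y^+,Y^-):\ 0,\pm\sigma_1,\dots,\pm\sigma_n\text{ are distinct},\ \ Y_i^+Y_i^-=\Lambda(\sigma_i)\ne0\}.$$
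Signed permutations act on $Z$. A point of $Z$ determines $S_{12}$ by interpolation, and hence determines the whole matrix $S$.

**Lemma 5.1.** *The $g_j$ are rational functions on $Z$, invariant under signed permutations. If a 1-form is holomorphic on $\mathbb C^{2n}$ and in every chart, then its pull-back extends holomorphically to $Z$. The same holds for $\tilde Z$.*

*Proof.* Put $g=\rho^{1/2}\hat g$ and $x=\rho\hat x$, and let $\rho\to\infty$. After rescaling, $(S_{11},S_{12})$ tends to $\hat A(-\hat x)\,(\hat A(\hat x),\hat B(\hat x))$, where $(\hat A,\hat B)$ depends birationally on $\hat g$. So $g\mapsto(S_{11},S_{12})$ has generic rank $2n$, and a general point of $Z$ comes from some $g$.

*Inversion.* For $0\le j<m$ write
$$T_j=J(g_{j+1})\Delta_{j+1}\cdots J(g_m)=\begin{pmatrix}A_j&B_j\\A_{j+1}&B_{j+1}\end{pmatrix}.$$
Put $\Pi_j=x_j\cdots x_{m-1}$ for $j\ge1$, and $\Pi_0=\Pi$. Expand
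$$\psi:=\frac{S_{12}}{S_{11}}=\sum_{c\in\Sigma}\frac{e_c}{x-c},\qquad\Sigma=\{0,\pm\sigma_1,\dots,\pm\sigma_n\},$$
and put $w_{j,c}=e_c/\Pi_j(c)$. Since $e_0$ contains the factor $\Pi(0)$, the number $w_{j,0}$ is always defined after cancellation.

The matrix $S$ has the right factors $T_0$ and $\Delta_jT_j$. Hence $x(A_jS_{12}-B_jS_{11})$ is divisible by $\Pi_j$, and partial fractions give
$$\frac{A_j\psi-B_j}{\Pi_j}=\sum_{c\in\Sigma}\frac{w_{j,c}A_j(c)}{x-c}.\tag{5.3}$$
This is immediate if $\Pi(0)\ne0$, and follows in general by continuity in the constants $Q',\alpha_j$.

Let $h=\lceil(m-j)/2\rceil$, and expand (5.3) at infinity.

- If $j$ is even, $A_j$ is monic of degree $h$, and the left side is $O(x^{-h-1})$. For $j=0$ this uses the cancellation of the leading terms of $A\psi$ and $B$.
- If $j$ is odd, $\deg A_j<h$, and the left side is $-x^{-h}+O(x^{-h-1})$.

In both cases we obtain $h$ linear equations for the $h$ unknown coefficients of $A_j$. As in classical rational interpolation, their determinant is the Hankel determinant
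$$\tau_j=\det\Big(\sum_cw_{j,c}\,c^{k+l}\Big)_{0\le k,l<h}=\sum_{I\subset\Sigma,\ |I|=h}\ \prod_{\{c,c'\}\subset I}(c-c')^2\prod_{c\in I}w_{j,c}.$$
Note that $\tau_0=\tau_1$. By Cramer's rule and (5.3), $A_j$ and $B_j$ are regular wherever $\tau_j\ne0$.

*The $\tau_j$ are nonzero and pairwise coprime for $1\le j<m$.* Fix $\sigma$. Then $w_{j,\pm\sigma_i}$ is a nonzero multiple of $(Y_i^+)^{\pm1}$, and $w_{j,0}$ is constant. Give $Y_i^+$ the weight $d_i$, where $d_1\ge\dots\ge d_n\ge d_{n+1}:=0$ with at most one equality. The top-weight part of $\tau_j$ is a nonzero monomial unless $d_h=d_{h+1}$. In particular $\tau_j\not\equiv0$, which proves the first assertion of the lemma.

Suppose that two of these Laurent polynomials have a common factor that is not a monomial. Choose a general weight in the normal cone of an edge of its Newton polytope. After a signed permutation, this weight has the above form. The two top-weight parts then have a common non-monomial factor, so both polynomials have the same $h$. Hence $h<n$, and they are $\tau_j$ and $\tau_{j+1}$ for some $j$.

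Up to a monomial, the top-weight part of $\tau_j$ is
$$\sum_{i=h,h+1}\frac{e_{\sigma_i}}{\Pi_j(\sigma_i)}\prod_{l<h}(\sigma_i-\sigma_l)^2 .$$
The linear forms obtained for $j$ and $j+1$ are not proportional, because $\Pi_j/\Pi_{j+1}=x_j$ takes different values at $\sigma_h$ and $\sigma_{h+1}$. This is a contradiction.

*Extension.* For a general number $x$, the determinants of the $T_k$ and $\Delta_k$ are nonzero constants. So all the $g_k$ are regular where no $\tau_j$ vanishes. Consider the local ring of a component of $\{\tau_j=0\}$, where $j\ge1$. In this ring the other $\tau_k$ with $k\ge1$ are units.

If $j\ge2$, then $T_k$ is regular for $k\ne j-1,j$. Hence the $g_k$ with $|k-j|\ge2$ are regular, and so is the matrix (5.1) for every general $x$. Thus the local ring contains $\mathcal A_j$.

If $j=1$, then $g_3,\dots,g_m$ are regular. So is $g_1$, by the leading coefficient of $S_{12}$. Since $S$ is regular, the matrix (5.2) is regular. Thus the local ring contains $\mathcal A_1$.

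By Lemma 4.1(b), near a general point of the component, $Z$ maps holomorphically to $\mathbb C^{2n}$ or to a chart. The pull-back is therefore holomorphic outside a set of codimension two, and so it is holomorphic everywhere. ∎

## 6. Proof of uniqueness in Theorems 2.1 and 3.1

For fixed $t$, the difference of two systems satisfying (G) and (H) is a vector field holomorphic in every chart. We contract it with the symplectic form. It then suffices to prove the following.

**Proposition 6.1.** *Let $\theta$ be a 1-form that is holomorphic on $\mathbb C^{2n}$ and in every chart. If its coefficients on $\mathbb C^{2n}$ have growth $\exp(o(r^2))$, then $\theta=0$.*

The fibres of $Z$ and $\tilde Z$ are products of annuli. Near infinity they are glued to each other in $2^n$ ways, and these gluings shift the base by amounts that differ by integers. This forces the coefficients of $\theta$ to be nearly periodic, hence nearly constant. They are also nearly odd, hence small.

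Let $\Omega=\{v\in\mathbb C^n:\ i<|v_i|<i+\frac12\text{ for all }i\}$. Let $\lambda\ge 2$ be a large constant, to be fixed in Step 4, and let $\rho\to\infty$. Implied constants may depend on $\lambda$. The estimates in Steps 1 and 2 also hold on slightly larger domains, so they may be differentiated by Cauchy's inequality. A derivative in a variable ranging over $\rho\Omega$ gains a factor $\rho^{-1}$.

**Step 1. Coordinates on $Z$.** Put $z_i^\pm=\rho^{1/2-2n}Y_i^\pm$ and $\Lambda_\rho=\rho^{1-4n}\Lambda$. For $\sigma\in\rho\Omega$,
$$z_i^+z_i^-=\Lambda_\rho(\sigma_i)=O(\rho^{-1}).$$
Suppose that the $z_i^\pm$ are bounded and $|x|\asymp\rho$. Interpolation gives $S_{12}=O(\rho^{2n-1/2})$. The formula $S_{22}=(S_{12}S_{21}-\Lambda)/S_{11}$ and the maximum principle then give $S_{22}=O(\rho^{2n-1})$. So the even function
$$\chi(x)=\operatorname{tr}\big(S(x)\tilde R(-x)\big)=S_{11}+\tilde\kappa(S_{12}-S_{21})-b^2S_{22}$$
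equals $S_{11}+O(\rho^{2n-1})$. It has a simple zero $\xi_i=\sigma_i+O(1)$.

At fixed $z^+$ we have $\partial\xi/\partial\sigma=I+O(\rho^{-1})$, so $(\xi,z^+)$ are coordinates. From now on $z_i^-$ denotes $\Lambda_\rho(\xi_i)/z_i^+$. This changes it by a factor $1+O(\rho^{-1})$.

Define $\tilde\xi,\tilde z^\pm$ on $\tilde Z$ in the same way, using $\tilde\chi(x)=\operatorname{tr}(\tilde S(x)R(-x))$. Put $\eta_i=\log z_i^+$ and $\tilde\eta_i=-\log\tilde z_i^+$.

**Step 2. The gluing maps.** Let $v$ lie near $\overline\Omega$, and let $y$ lie in a fixed compact subset of $(\mathbb C^*)^n$. Define a matrix $T$, with the degrees given in Section 5, by
$$A=\prod_i(x-\rho v_i),\qquad B(\rho v_i)=\rho^{n-1/2}y_i,\qquad \det T=\Pi .$$
It depends holomorphically on $(v,y)$, and for general $(v,y)$ it comes from a unique $g$. For $|x|\asymp\rho$,
$$A=O(\rho^n),\qquad B,\,T_{21}=O(\rho^{n-1/2}),\qquad T_{22}=O(\rho^{n-1}).$$
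Hence $S_{11}=A(-x)A(x)+O(\rho^{2n-1})$ and $S_{12}=A(-x)B(x)+O(\rho^{2n-3/2})$, and similarly for $\tilde S$. With $\pi_i=\prod_k(-v_i-v_k)$, we obtain points of $Z$ and $\tilde Z$ such that
$$\begin{aligned}\sigma_i&=\rho v_i+O(1),& z_i^+&=\pi_iy_i\,(1+O(\rho^{-1})),\\ \tilde\sigma_i&=\rho v_i+O(1),&\tilde z_i^+&=-\pi_iv_i^{2n-1}y_i^{-1}(1+O(\rho^{-1})).\end{aligned}\tag{6.1}$$
Thus $(v,y)$ are coordinates on the part of $Z$ where all $|z_i^+|\asymp1$, and on the corresponding part of $\tilde Z$. The two pull-backs of $\theta$ agree, since they agree on a dense set.

Write $\chi=A(-x)A(x)+G(x)$. Every term of $G$ is $O(\rho^{2n-1})$. Transposing inside the trace shows that $\tilde\chi$ is obtained from $\chi$ by replacing $T(\cdot)$ with $T(\cdot-\frac12)$. Therefore
$$\tilde\chi=A(-x-\tfrac12)A(x-\tfrac12)+G(x)+O(\rho^{2n-2}).$$
It follows that both $\xi_i$ and $\tilde\xi_i-\frac12$ equal
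$$\rho v_i-\frac{G(\rho v_i)}{A(-\rho v_i)A'(\rho v_i)}+O(\rho^{-1}).$$

Now conjugate this identification by a sign change $\epsilon\in\{\pm1\}^n$. On the part of $Z$ where all $|z_i^{\epsilon_i}|\asymp1$, we get a map to $\tilde Z$ that preserves $\theta$. It has the form
$$(\tilde\xi,\tilde\eta)=\big(\xi+\tfrac12\epsilon,\ \eta+\ell_\epsilon(\xi)\big)+E_\epsilon(\xi,\eta).\tag{6.2}$$
Here $\ell_\epsilon$ consists of logarithms of the factors $-\pi_i^2v_i^{2n-1}$ at $v=\epsilon\xi/\rho$, and of $\Lambda_\rho(\xi_i)$ and $\tilde\Lambda_\rho(\xi_i)$. The error $E_\epsilon$ is single-valued in $z^+$, and
$$\partial_\xi\ell_\epsilon,\ E_\epsilon,\ \partial_\eta E_\epsilon=O(\rho^{-1}),\qquad\partial_\xi E_\epsilon=O(\rho^{-2}).$$
For large $\rho$, the product $|z_i^{\epsilon_i}\tilde z_i^{\epsilon_i}|$ lies between positive constants independent of $\lambda$. The inverse map has the same form, with shift $-\frac12\epsilon$. Hence every estimate below also holds with $Z$ and $\tilde Z$ exchanged.

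**Step 3. A first bound.** On $Z$ write $\theta=V^1\cdot d\eta+V^2\cdot d\xi$ and $V=(V^1,V^2)$. By Lemma 5.1, $V$ is holomorphic on the product of annuli
$$\mathcal D(\xi)=\{|z_i^+|\le\lambda,\ |z_i^-|\le\lambda\ \text{ for all }i\}.$$
Its distinguished boundary consists of the $2^n$ tori $\mathbb T_\epsilon=\{|z_i^{\epsilon_i}|=\lambda\text{ for all }i\}$.

Let $\Phi(\xi)=(\Phi^1,\Phi^2)$ be the constant term of the Laurent series of $V$. It is the mean of $V$ over each $\mathbb T_\epsilon$. Put $N(\xi)=\sup_{\mathcal D(\xi)}|V-\Phi|$. Define $\tilde V,\tilde\Phi,\tilde N$ likewise, and set
$$\mu=|\Phi|+|\tilde\Phi|,\qquad \nu=N+\tilde N+|\nabla\Phi|+|\nabla\tilde\Phi|,\qquad M=\sup_{\rho\Omega}(\mu+\nu).$$
We claim that
$$M\le e^{o(\rho)}.\tag{6.3}$$

By Section 5, the maps $(v,y)\mapsto\rho^{-1/2}g$ converge to a locally biholomorphic map, locally uniformly outside a fixed hypersurface. On compact sets outside this hypersurface, the coefficients of $\theta$ in $(v,y)$ are therefore at most $e^{o(\rho)}$. Each point of the hypersurface lies in a small disc whose boundary avoids it. Applying the maximum principle to these discs and their small translates extends the bound to all compact sets.

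By (6.1) and the sign symmetry, this bounds $V$ on each $\mathbb T_\epsilon$, and likewise $\tilde V$. The maximum principle and Cauchy's inequality give (6.3).

**Step 4. Local inequalities.** We use the maximum norm. Let $d(\xi)$ be the distance from $\xi$ to the complement of $\rho\Omega$. When $d(\xi)>\lambda$, let $\varphi^*(\xi)$ denote the supremum of a function $\varphi$ on the ball of radius $\lambda$ about $\xi$. Constants denoted $C_0$ are independent of $\lambda$.

Since (6.2) preserves $\theta$,
$$V^1=\tilde V^1+\tilde V\,\partial_\eta E_\epsilon,\qquad V^2=\tilde V^2+\tilde V^1\partial_\xi\ell_\epsilon+\tilde V\,\partial_\xi E_\epsilon,\tag{6.4}$$
where $\tilde V$ is evaluated at the image point.

On the image of $\mathbb T_\epsilon$ we have $|\tilde z_i^\pm|\le1$, once $\lambda$ and then $\rho$ are large. Estimating the Laurent coefficients of $\tilde V-\tilde\Phi$ gives $|\tilde V-\tilde\Phi|\le C_0\lambda^{-1}\tilde N$ there. So on $\mathbb T_\epsilon$,
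$$|V-\tilde\Phi(\xi+\tfrac12\epsilon)|\le C_0\lambda^{-1}\nu^*+O(\rho^{-1})(\nu^*+\mu^*).\tag{6.5}$$
By averaging, the same bound holds for $|\Phi(\xi)-\tilde\Phi(\xi+\frac12\epsilon)|$. By the maximum principle, $N(\xi)$ is at most twice this bound.

For any holomorphic function $\Psi$, compare two sign vectors differing in one place and apply Cauchy's inequality to $\nabla\Psi$. This gives
$$|\nabla\Psi(\xi)|\le\max_{\epsilon,\epsilon'}|\Psi(\xi+\tfrac12\epsilon)-\Psi(\xi+\tfrac12\epsilon')|+C_0\lambda^{-1}|\nabla\Psi|^*(\xi).\tag{6.6}$$
Apply this to $\tilde\Phi$, exchange $Z$ and $\tilde Z$, and add the estimates. We now fix $\lambda$ so large that $C_0\lambda^{-1}\le\frac14$ in (6.6) and, for all large $\rho$,
$$\nu\le\tfrac14\nu^*+C\rho^{-1}\mu^*.\tag{6.7}$$

Next we average (6.4) more precisely. By Cauchy's inequality, the first derivatives of $\tilde V$ are $O(\nu^*)$ near the image of $\mathbb T_\epsilon$. Dropping $E_\epsilon$ from the argument of $\tilde V$ therefore costs $O(\rho^{-1}\nu^*)$. After this change, the mean of $\tilde V$ is exactly $\tilde\Phi(\xi+\frac12\epsilon)$. Moreover, $\partial_\eta E_\epsilon$ has mean zero, so $\tilde V\partial_\eta E_\epsilon$ has mean $O(\rho^{-1}\nu^*)$. Thus
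$$\begin{aligned}|\Phi^1(\xi)-\tilde\Phi^1(\xi+\tfrac12\epsilon)|&\le C\rho^{-1}\nu^*,\\ |\Phi^2(\xi)-\tilde\Phi^2(\xi+\tfrac12\epsilon)|&\le C\big(\rho^{-1}\nu^*+\rho^{-1}|\tilde\Phi^1|^*+\rho^{-2}\mu^*\big).\end{aligned}$$
Using (6.6), and exchanging $Z$ and $\tilde Z$, we obtain
$$\begin{aligned}|\nabla\Phi^1|&\le\tfrac14|\nabla\Phi^1|^*+C\rho^{-1}\nu^*,\\ |\nabla\Phi^2|&\le\tfrac14|\nabla\Phi^2|^*+C\big(\rho^{-1}\nu^*+\rho^{-1}|\Phi^1|^*+\rho^{-2}\mu^*\big).\end{aligned}\tag{6.8}$$

Finally, the change of all signs preserves $\theta$. It sends $\xi$ to $-\xi$, and sends $\eta_i$ to $-\eta_i+\log\Lambda_\rho(\xi_i)+O(\rho^{-1})$. Its Jacobian matrix is $-I+O(\rho^{-1})$. Evaluating at a point with all $|z_i^+|=1$ gives
$$|\Phi(\xi)+\Phi(-\xi)|\le C\big(\nu(\xi)+\nu(-\xi)+\rho^{-1}\mu(-\xi)\big).\tag{6.9}$$

**Step 5. Conclusion.** Put $\|\varphi\|=\sup_{\rho\Omega}2^{d(\xi)/\lambda}|\varphi(\xi)|$. Suppose that $0\le\varphi\le M$, and that $\varphi\le\frac14\varphi^*+\psi^*$ wherever $d>\lambda$. The weight changes by a factor of at most 2 over distance $\lambda$, so
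$$\|\varphi\|\le4\|\psi\|+2M.$$
Write $\Gamma=\rho^{-1}\|\mu\|+\rho M$. Then (6.7) and the first line of (6.8) give
$$\|\nu\|\le C(\rho^{-1}\|\mu\|+M),\qquad\|\nabla\Phi^1\|\le C\rho^{-1}\Gamma .$$

The half-circle $e^{i\phi}\xi$, $0\le\phi\le\pi$, joins $\xi$ to $-\xi$. It has length $O(\rho)$, and $d$ is constant on it. Integrating along it and using (6.9), we get $\|\Phi^1\|\le C\Gamma$. The second line of (6.8) now gives $\|\nabla\Phi^2\|\le C\rho^{-1}\Gamma$, and the same integration gives $\|\Phi^2\|\le C\Gamma$. The same bounds hold for $\tilde\Phi$. Hence $\|\mu\|\le C\Gamma$, and for large $\rho$,
$$\|\mu\|+\|\nu\|\le C\rho M.$$

If $\xi/\rho$ lies in a fixed compact subset of $\Omega$, then $d(\xi)\asymp\rho$. By (6.3), it follows that $|V|\le e^{-c\rho}$ on $\mathcal D(\xi)$ for some $c>0$. By (6.1), this region contains a fixed open set of $(v,y)$.

Let $\theta_j$ be the coefficient of $dg_j$ in $\theta$. By the convergence noted in Step 3, the entire functions $\hat g\mapsto\theta_j(\rho^{1/2}\hat g)$ are $O(e^{-c\rho})$ on a fixed ball. They are at most $e^{o(\rho)}$ on every fixed ball. By Hadamard's three circles theorem, they tend to zero uniformly on $|\hat g|\le1$. Thus $\sup_{|g|\le\rho^{1/2}}|\theta_j|\to0$, and $\theta=0$. ∎

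## 7. Proof of optimality in Theorems 2.2 and 3.1

We now let $t$ range over $\mathbb C$. The matrices $T,R,\tilde R$ are polynomial in $(q,p,t)$. Put $\hat T(x)=x^{-n}T(x)$ and $c_k=k+\frac14$, and define
$$L_k=\hat T(-c_k)^\top R(c_k)\,\hat T(c_k)\,\tilde R(-c_k-\tfrac12)\qquad(k\in\mathbb Z).$$

*Convergence.* The matrix $\hat T$ is a polynomial in $1/x$ with constant term $\operatorname{diag}(1,0)$. Its coefficient of $x^{-l}$ has degree at most $2l$ in $g$. The same is therefore true of $\hat T(-x)^\top R(x)\hat T(x)$, whose diagonal entries are even in $x$.

Let $|g|\le r$ with $r\ge1$, and let $t$ be bounded. With $\beta_k=Cr^2/(1+|k|)$ and $C$ large, it follows that
$$|(L_k)_{11}-1|\le\beta_k^2(1+\beta_k^2)^n,\qquad|(L_k)_{il}|\le\beta_k^{\,i+l-2}(1+\beta_k^2)^{n+1}.$$
Expand the $(1,1)$ entry of $L_{-N}\cdots L_N$ as a sum over the set of places where the intermediate index equals 2. For each fixed finite set, the corresponding term converges as $N\to\infty$. The terms are dominated by those of a series with sum
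$$\prod_{k\in\mathbb Z}(1+\beta_k^2)^{n+1}(1+\beta_k\beta_{k+1})\le e^{C'r^2}.$$
Here we used $\prod_{k\ge1}(1+s^2/k^2)\le e^{\pi s}$ for $s\ge0$. The other entries of the product carry an extra factor $\beta_N$ or $\beta_N^2$. Hence
$$L_{-N}\cdots L_N\longrightarrow\operatorname{diag}(F,0)$$
locally uniformly, where $F(q,p,t)$ is entire and $|F|\le e^{C'r^2}$.

*Holomorphy in the charts.* Consider
$$\begin{aligned}F_N&=\operatorname{tr}(L_{-N}\cdots L_N),\\ \tilde F_N&=\operatorname{tr}\big(\hat T(c_{-N-1})\tilde R(-c_{-N-1}-\tfrac12)\,L_{-N}\cdots L_N\,\hat T(-c_{N+1})^\top\big).\end{aligned}$$
The three additional factors tend to diagonal matrices with first entry 1. So both sequences tend to $F$.

Up to a constant factor, the product defining $F_N$ consists of matrices $S$ and $\tilde R$. Hence $F_N\in\mathcal A_j$ for $j<m$. On the other hand,
$$T(c_k)\tilde R(-c_k-\tfrac12)T(-c_{k+1})^\top=\tilde S(-c_k-\tfrac12).$$
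So the product defining $\tilde F_N$ consists of matrices $\tilde S$ and $R$, and $\tilde F_N\in\mathcal A_m$.

In each chart, $F$ is thus a limit of polynomials, locally uniformly outside a coordinate hyperplane. By Cauchy's formula, it is holomorphic in the whole chart. The system with Hamiltonian $H+F$ therefore satisfies (H), and Cauchy's inequality gives $\log^+M_t(r)=O(r^2)$.

*Nonconstancy.* At $t=0$, one of $R,\tilde R$ equals $\operatorname{diag}(1,0)$. Then $F$ is an infinite product of normalized values of $\tilde S_{11}$ or of $S_{11}$. Each factor is a nonconstant polynomial, with top term proportional to $(g_1\cdots g_m)^2$. The $k$-th factor is $1+O(k^{-2})$, locally uniformly. So $F(\cdot,\cdot,0)$ has zeros but does not vanish identically. Hence $F$ is not a function of $t$ alone. ∎

## References

[BIKS] I. Biswas, M. Inaba, A. Komyo and M.-H. Saito, *Moduli spaces of framed logarithmic and parabolic connections on a Riemann surface*, arXiv:2504.00931.

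[IO] K. Iwasaki and S. Okada, *On an orbifold Hamiltonian structure for the first Painlevé equation*, arXiv:1504.03825.

[M] A. Matumiya, *On some Hamiltonian structures of Painlevé systems, III*, Kumamoto J. Math. 10 (1997).

[MMT] T. Matano, A. Matumiya and K. Takano, *On some Hamiltonian structures of Painlevé systems, II*, J. Math. Soc. Japan 51 (1999).

[PG] V. Pasquier and M. Gaudin, *The periodic Toda chain and a matrix generalization of the Bessel function recursion relations*, J. Phys. A 25 (1992).

[S1] Y. Sasano, *Four-dimensional Painlevé systems of types $D_5^{(1)}$ and $B_4^{(1)}$*, arXiv:0704.3386.

[S2] Y. Sasano, *Higher order Painlevé equations of type $D_l^{(1)}$*, RIMS Kôkyûroku 1473 (2006).

[S3] Y. Sasano, *Coupled Painlevé VI systems in dimension four with affine Weyl group symmetry of type $D_6^{(1)}$, II*, arXiv:0704.2367.

[S4] Y. Sasano, *Coupled Painlevé systems with affine Weyl group symmetry of types $D_3^{(2)}$ and $D_5^{(2)}$*, arXiv:0705.4540.

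[Sk1] E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988).

[Sk2] E. K. Sklyanin, *Separation of variables: new trends*, Progr. Theoret. Phys. Suppl. 118 (1995).

[ST] T. Shioda and K. Takano, *On some Hamiltonian structures of Painlevé systems, I*, Funkcial. Ekvac. 40 (1997).

[SY] Y. Sasano and Y. Yamada, *Symmetry and holomorphy of Painlevé type systems*, RIMS Kôkyûroku Bessatsu B2 (2007).
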